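\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\bf A short proof of the $\widehat{\mathfrak{so}}(8)$ Lax
representation of the sixth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Hsix}{H_{\mathrm{VI}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\maketitle

\section*{Introduction}

In this article we give a short proof of the theorem of Noumi and Yamada
\cite{NY} on their Lax pair $(M,B)$ in $\mathfrak{so}(8)[z,z^{-1}]$: the
compatibility condition determines $B$ uniquely, and it is equivalent to the
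Hamiltonian system $\Hsix$ of the sixth Painlev\'e equation.

The proof rests on two observations. First, the condition is unchanged when a
multiple of the operator $z\partial_z+M$ is subtracted from $B$, and for a
suitable multiple eleven of its fifteen components can be solved at sight.
Second, three of the remaining four prescribe the values of one quadratic
polynomial at $0,1,t$. This identifies the polynomial with the one occurring in
the Hamiltonian, and Hamilton's equations follow from its value and its
derivative at $q$. Thus $B$ and $\Hsix$ are derived together, and no formula has
to be checked by substitution. The normalization of $B$ assumed in \cite{NY} also
comes out as a consequence. Sections 1 and 2 recall $\Hsix$ and its
transformations. Section 3 proves the theorem, and deduces from it the second
theorem of \cite{NY}, on B\"acklund transformations.

Both theorems are stated in \cite{NY} with explicit formulas but without written
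proofs. The expansions of $M$ and $B$ in Chevalley generators, the gauge matrices
and their factorizations are taken from there. The closest later work is that of
Fuji and Suzuki \cite{FS1,FS2,SF}, who obtain the pair from a Drinfeld--Sokolov
hierarchy by similarity reduction and gauge transformations. In \cite{FS1,FS2}
the last step, from the Lax equation to the Painlev\'e system, is given as the
outcome of a calculation; it is this step that we prove, with no use of the
hierarchy. A uniform treatment of the outer nodes of the Dynkin diagram already
appears in \cite{FS1}, following Kawamuko \cite{Kaw}, and interpolation at the
singular points is a familiar device for Garnier systems \cite{IKSY}.

\section{The sixth Painlev\'e equation in Hamiltonian form}

Let $\alpha_0,\dots,\alpha_4$ be constants with
$\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1$, and put
\[
T=t(t-1),\qquad \theta=\alpha_1+2\alpha_2,\qquad (t_0,t_3,t_4)=(t,1,0).
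\]
We use the polynomials
\begin{align*}
f(\xi)&=\xi(\xi-1)(\xi-t),\\
g(\xi)&=(\alpha_0-1)\xi(\xi-1)+\alpha_3\,\xi(\xi-t)+\alpha_4(\xi-1)(\xi-t),
\end{align*}
and a prime always denotes the derivative in $\xi$. The Hamiltonian $H$ of the
sixth Painlev\'e equation \cite{O} is given by
$TH=f(q)p^2-g(q)p+\alpha_2(\alpha_1+\alpha_2)(q-t)$, so that $\Hsix$ is the system
\begin{equation}\label{eq:H6}
\begin{aligned}
T\,\partial_tq&=2pf(q)-g(q),\\
T\,\partial_tp&=p\bigl(g'(q)-pf'(q)\bigr)-\alpha_2(\alpha_1+\alpha_2).
\end{aligned}
\end{equation}
The factor $T$ and the polynomial $g$ are characterized as follows.

\begin{lemma}\label{lem}
Let $\lambda$ be a scalar, and let $P(\xi)=-\lambda\theta\,\xi^2+\cdots$ be a
polynomial of degree at most two. Then
\[
P(t_i)=\lambda\alpha_if'(t_i)-\delta_{i0}\qquad(i=0,3,4)
\]
holds if and only if $\lambda=1/T$ and $P=g/T$.
\end{lemma}

\begin{proof}
We have $g(\xi)=-\theta\xi^2+\cdots$ and $g(t_i)=\alpha_if'(t_i)-T\delta_{i0}$.
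So $P-\lambda g$ has degree at most one, and the conditions say that it vanishes
at $0$ and $1$ and takes the value $\lambda T-1$ at $t$.
\end{proof}

We call $0,1,3,4$ the \emph{outer} indices, and set
\[
\vp_1=1,\quad m_1=0,\qquad \vp_2=-p,\qquad
\vp_i=q-t_i,\quad m_i=1\quad(i=0,3,4).
\]
For $\{i,j,k\}=\{0,3,4\}$ we have $f(q)=\vp_i\vp_j\vp_k$ and
\begin{equation}\label{eq:f}
f'(q)=\vp_i\vp_j+\vp_i\vp_k+\vp_j\vp_k,\qquad
f'(t_i)=(\vp_i-\vp_j)(\vp_i-\vp_k).
\end{equation}

\section{B\"acklund transformations of $\Hsix$}

The notation of this section is needed only for Theorem \ref{thm:B}. We equip
$\CK=\BC(\alpha_1,\dots,\alpha_4,q,p,t)$ with the derivation $\partial_t$ defined
by \eqref{eq:H6}. An automorphism of $\CK$ is a \emph{B\"acklund transformation}
if it commutes with $\partial_t$.

Let $(A_{kl})_{k,l=0}^4$ be the Cartan matrix of type $D^{(1)}_4$: $A_{kk}=2$,
$A_{i2}=A_{2i}=-1$ for outer $i$, and all other entries are zero. The
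automorphisms $s_0,\dots,s_4$ fix $t$ and act by
$s_k(\alpha_l)=\alpha_l-A_{kl}\alpha_k$ and
\begin{equation}\label{eq:s}
s_i(q,p)=\Bigl(q,\ p-\frac{m_i\alpha_i}{\vp_i}\Bigr)\quad(i\text{ outer}),\qquad
s_2(q,p)=\Bigl(q+\frac{\alpha_2}{p},\ p\Bigr).
\end{equation}
Next let $\sigma_1=(01)(34)$, $\sigma_3=(03)(14)$, $\sigma_4=(04)(13)$. For
$k=1,3,4$ we write $\sigma_k=(1\,a)(b\,c)$, so that $\{a,b,c\}=\{0,3,4\}$. The
automorphism $r_k$ fixes $t$ and acts by $r_k(\alpha_l)=\alpha_{\sigma_k(l)}$ and
\begin{equation}\label{eq:r}
r_k(q)=t_a+\frac{f'(t_a)}{\vp_a},\qquad
r_k(p)=-\frac{\vp_a(\vp_ap+\alpha_2)}{f'(t_a)}.
\end{equation}
These are the eight transformations of \cite[Table 1]{NY}, where the entry for
$r_4(\alpha_4)$ should read $\alpha_0$. We do not assume that they commute with
$\partial_t$.

\section{The Lax pair in $\widehat{\mathfrak{so}}(8)$}

With the $8\times8$ matrix units $E_{\mu\nu}$, put
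$X_{\mu\nu}=E_{\mu\nu}-E_{9-\nu,9-\mu}$. The standard Chevalley generators of
$\mathfrak{so}(8)[z,z^{-1}]$ are
\begin{align*}
(E_0,\dots,E_4)&=(zX_{82},\,X_{12},\,X_{23},\,X_{34},\,X_{35}),\\
(F_0,\dots,F_4)&=(z^{-1}X_{28},\,X_{21},\,X_{32},\,X_{43},\,X_{53}),
\end{align*}
and $H_l=[E_l,F_l]$. We set $Y_i=[E_i,E_2]$ for outer $i$. Let $\fh$ be the space
of matrices $H(u)=\sum_{\mu=1}^4u_\mu X_{\mu\mu}$, let $d=z\partial_z$, and let
$\widehat\fh=\fh\oplus\BC d$. An element $h=\kappa d+H(u)$ satisfies
$[h,E_l]=v_lE_l$ and $[h,F_l]=-v_lF_l$, where
\[
(v_0,\dots,v_4)=(\kappa-u_1-u_2,\ u_1-u_2,\ u_2-u_3,\ u_3-u_4,\ u_3+u_4).
\]
We call the $v_l$ the \emph{root coordinates} of $h$. They form a linear
coordinate system on $\widehat\fh$, and
\begin{equation}\label{eq:kappa}
\kappa=v_0+v_1+2v_2+v_3+v_4 .
\end{equation}

Choose $\ve=(\ve_1,\dots,\ve_4)$ so that $d+H(\ve)$ has root coordinates
$\alpha_0,\dots,\alpha_4$. The Lax pair is the system $(d+M)\vec\psi=0$,
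$\partial_t\vec\psi=B\vec\psi$, with
\begin{equation}\label{eq:MB}
\begin{aligned}
M&=H(\ve)+\sum_{l=0}^4\vp_lE_l+\sum_{i\ \mathrm{outer}}m_iY_i,\\
B&=H(u)+\sum_{l=0}^4x_lE_l+\sum_{i\ \mathrm{outer}}y_iY_i .
\end{aligned}
\end{equation}
Here $q$, $p$ and the thirteen coefficients of $B$ are unknown functions of $t$,
and from now on $v_l$ denote the root coordinates of $H(u)$. In \cite{NY} one
prescribes $x_0=1$ and $y_0=0$; we leave these two free as well. In terms of
$\CM=d+M$, the compatibility condition $[\CM,\partial_t-B]=0$ reads
\begin{equation}\label{eq:CC}
\partial_tM=[B,\CM].
\end{equation}

\begin{theorem}\label{thm:A}
The condition \eqref{eq:CC} holds if and only if $(q,p)$ satisfies $\Hsix$ and
the coefficients of $B$ are given by
\begin{equation}\label{eq:sol}
\begin{aligned}
&Tx_1=\vp_0,\qquad Ty_1=1,\qquad Tv_1=\alpha_1\vp_0,\\
&Tx_2=-p\vp_0-\alpha_1-\alpha_2,\qquad Tv_2=\alpha_2\vp_0+g'(q)-pf'(q),\\
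&Tx_i=(t_i-t)\vp_i+f'(t_i),\qquad Ty_i=t_i-t,\\
&Tv_i=2p\vp_j\vp_k-g'(q)-\theta\vp_i+\alpha_i(t_i-t),
\end{aligned}
\end{equation}
where $\{i,j,k\}=\{0,3,4\}$. In particular, \eqref{eq:CC} determines all the
coefficients of $B$ uniquely as elements of $\CK$, and it forces $x_0=1$, $y_0=0$.
\end{theorem}

The only facts we use about the generators are the Chevalley--Serre relations
\cite{K}: $[E_k,F_l]=\delta_{kl}H_k$, $[H_k,E_l]=A_{kl}E_l$, and
\[
[E_i,E_j]=0,\qquad [E_i,Y_i]=[E_2,Y_i]=0\qquad(i,j\text{ outer}).
\]
For outer $i\neq j$ put $Z_{ij}=[E_i,Y_j]$. The Jacobi identity gives
$Z_{ij}=Z_{ji}$ and $[Y_i,Y_j]=-[E_2,Z_{ij}]$. Hence $[Y_i,Y_j]$ is both symmetric
and antisymmetric in $i,j$, and so vanishes. The fifteen elements
$E_l,Y_i,Z_{ij}$ are nonzero, since $[F_i,Y_i]=E_2$ and $[F_i,Z_{ij}]=Y_j$. They
have distinct weights under $\widehat\fh$, so they are linearly independent.

\begin{proof}[Proof of Theorem \ref{thm:A}]
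In \eqref{eq:CC} we may replace $B$ by
\[
\hat B=B-x_1\CM .
\]
We mark the coefficients of $\hat B$, and the root coordinates of its
$\widehat\fh$-part, by hats. Then $\hat x_1=0$, while the five $\hat v_l$ are
unconstrained. This is an invertible change of unknowns, because
\eqref{eq:kappa} recovers
\begin{equation}\label{eq:x1}
x_1=-(\hat v_0+\hat v_1+2\hat v_2+\hat v_3+\hat v_4).
\end{equation}
By the relations above, both sides of $\partial_tM=[\hat B,\CM]$ are combinations
of $E_l$, $Y_i$ and $Z_{ij}$. Comparing coefficients, we obtain
\begin{align}
\partial_t\vp_l&=\hat v_l\vp_l-\alpha_l\hat x_l,\tag{$E_l$}\\
0&=(\hat v_i+\hat v_2)m_i-(\alpha_i+\alpha_2)\hat y_i-p\hat x_i-\hat x_2\vp_i,
\tag{$Y_i$}\\
0&=\hat x_im_j+\hat x_jm_i-\vp_i\hat y_j-\vp_j\hat y_i.\tag{$Z_{ij}$}
\end{align}

Put $\lambda=\hat y_1$, and let $\{i,j,k\}=\{0,3,4\}$ for the rest of the proof.
Since $\vp_1=1$ and $m_1=\hat x_1=0$, the equations $(E_1)$, $(Y_1)$, $(Z_{1i})$
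say
\begin{equation}\label{eq:one}
\hat v_1=0,\qquad \hat x_2=-\lambda(\alpha_1+\alpha_2),\qquad
\hat y_i=-\lambda\vp_i .
\end{equation}
The three equations $(Z_{ij})$ become $\hat x_i+\hat x_j=-2\lambda\vp_i\vp_j$.
Their unique solution is $\hat x_i=\lambda(\vp_j\vp_k-\vp_i\vp_j-\vp_i\vp_k)$,
which by \eqref{eq:f} has the two forms
\begin{equation}\label{eq:xi}
\hat x_i=\lambda\bigl(2\vp_j\vp_k-f'(q)\bigr)
=\lambda\bigl(f'(t_i)-\vp_i^2\bigr).
\end{equation}
The three equations $(Y_i)$ become
\begin{equation}\label{eq:vi}
\hat v_i=p\hat x_i-\hat v_2-\lambda(\alpha_i+\theta)\vp_i .
\end{equation}
Thus $\hat B$ is known in terms of $\lambda$ and $\hat v_2$, and only the three
equations $(E_i)$ and the equation $(E_2)$ remain.

Insert \eqref{eq:vi} in $(E_i)$, using the first form of \eqref{eq:xi} in
$p\hat x_i$ and the second in $\alpha_i\hat x_i$. The result is
\[
\partial_tq-\delta_{i0}=2\lambda pf(q)-\bigl(\hat v_2+\lambda pf'(q)\bigr)\vp_i
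-\lambda\theta\vp_i^2-\lambda\alpha_if'(t_i).
\]
As $\vp_i=q-t_i$, these are exactly the conditions of Lemma \ref{lem} for
\[
P(\xi)=\bigl(2\lambda pf(q)-\partial_tq\bigr)
+\bigl(\hat v_2+\lambda pf'(q)\bigr)(\xi-q)-\lambda\theta(\xi-q)^2 .
\]
They therefore amount to $\lambda=1/T$ and $P=g/T$. On comparing Taylor
coefficients at $\xi=q$, the latter equation becomes
\begin{equation}\label{eq:q}
T\,\partial_tq=2pf(q)-g(q),\qquad T\hat v_2=g'(q)-pf'(q).
\end{equation}
The first of these is the first equation of $\Hsix$. The last remaining equation
$(E_2)$ is $\partial_tp=p\hat v_2+\alpha_2\hat x_2$, which by \eqref{eq:q} and
\eqref{eq:one} is the second equation of $\Hsix$. Every step was an equivalence.
Hence \eqref{eq:CC} holds precisely when $(q,p)$ satisfies $\Hsix$ and $\hat B$
has the coefficients just found.

It remains to write down $B$. We sum \eqref{eq:vi} over $i=0,3,4$, noting that
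$T\sum_i\hat x_i=-f'(q)$. Then \eqref{eq:x1} and \eqref{eq:q} give
\[
Tx_1=g'(q)+\sum_i(\alpha_i+\theta)\vp_i=\vp_0,
\]
since $g'(q)=\sum_i(\alpha_j+\alpha_k)\vp_i-\vp_3-\vp_4$ and
$\alpha_i+\alpha_j+\alpha_k+\theta=1$. So $B=\hat B+(\vp_0/T)\CM$, and this is
\eqref{eq:sol} because $\vp_0-\vp_i=t_i-t$.
\end{proof}

\begin{remark}\label{rem}
We divided only by $2$ and by $T$. The theorem therefore holds for all parameter
values and all solutions, including those on which some $\vp_l$ vanishes
identically. It holds equally when the unknowns lie in a differential field
containing $\BC(t)$, the $\alpha_l$ being constants of that field.

To compare with \cite{NY}, note that \eqref{eq:sol} gives $x_3=-q/t$,
$x_4=-(q-1)/(t-1)$, $y_3=-1/t$, $y_4=-1/(t-1)$, and
\begin{align*}
Tv_0&=2pq(q-1)+\theta q+(1-\alpha_0)t+\alpha_0+\alpha_4-1,\\
Tv_3&=2pq(q-t)+\theta q+\alpha_4t,\\
Tv_4&=2p(q-1)(q-t)+\theta q+\alpha_3t+\alpha_0+\alpha_4-1 .
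\end{align*}
The values of $u_\mu$ listed there follow from
$2u=(v_1-v_0,\,-v_0-v_1,\,v_3+v_4,\,v_4-v_3)$.
\end{remark}

\medskip
We turn to the gauge transformations. For $k=0,\dots,4$ put
\[
G_k=\exp\Bigl(\frac{\alpha_k}{\vp_k}F_k\Bigr)=1+\frac{\alpha_k}{\vp_k}F_k .
\]
For $k=1,3,4$, with $\sigma_k=(1\,a)(b\,c)$ as in Section 2, put
\[
\Gamma_k=D_k\exp(E_2/\vp_a)\,R_k,
\]
where $R_k$ and $D_k$ are defined as follows. The columns of $R_k$, in terms of
the standard basis vectors $e_\mu$, are
\begin{align*}
R_1&=(ze_8,\ e_2,\ e_3,\ e_5,\ e_4,\ e_6,\ e_7,\ z^{-1}e_1),\\
R_3&=z^{-1/2}(-ze_4,\ ze_6,\ -ze_7,\ e_1,\ ze_8,\ -e_2,\ e_3,\ -e_5),\\
R_4&=z^{-1/2}(-ze_5,\ ze_6,\ -ze_7,\ ze_8,\ e_1,\ -e_2,\ e_3,\ -e_4).
\end{align*}
If $Re_\mu=\rho_\mu e_{\pi(\mu)}$, then
$RE_{\mu\nu}R^{-1}=(\rho_\mu/\rho_\nu)E_{\pi(\mu)\pi(\nu)}$. One reads off that
conjugation by $R_k$ sends $E_l$ to $E_{\sigma_k(l)}$. It also preserves $\fh$ and
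$d+\fh$, so it permutes the root coordinates by $\sigma_k$. The matrix $D_k$ is
the diagonal element of $SO(8)$ with $D_kE_lD_k^{-1}=\chi_lE_l$, where
\begin{equation}\label{eq:chi}
(\chi_1,\chi_a,\chi_b,\chi_c)
=\frac{\bigl(1,\ f'(t_a),\ t_a-t_b,\ t_a-t_c\bigr)}{\vp_a},
\qquad \chi_2=-\frac{\vp_a^2}{f'(t_a)} .
\end{equation}
Since $\chi_0\chi_1\chi_2^2\chi_3\chi_4=1$, it exists over a quadratic extension
of $\CK$, and it is unique up to sign. Apart from this immaterial sign, $G_k$ and
$\Gamma_k$ are the matrices of \cite{NY}.

\begin{theorem}\label{thm:B}
Let $B$ be given by \eqref{eq:sol}, and let $(w,G)$ be one of the pairs
$(s_k,G_k)$, $(r_k,\Gamma_k)$. Then $w$ is a B\"acklund transformation, and
\[
w(M)=GMG^{-1}-z\partial_z(G)G^{-1},\qquad
w(B)=GBG^{-1}+\partial_t(G)G^{-1}.
\]
\end{theorem}

\begin{proof}
Denote the right-hand sides by $\widetilde M$ and $\widetilde B$, so that
$d+\widetilde M=G\CM G^{-1}$. Being a gauge transform of a compatible pair,
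$(\widetilde M,\widetilde B)$ is compatible. Let $\fv$ be the span of $\fh$, the
$E_l$ and the $Y_i$. It suffices to show that
\begin{equation}\label{eq:goal}
\widetilde M=w(M)\qquad\text{and}\qquad\widetilde B\in\fv .
\end{equation}
Indeed, Theorem \ref{thm:A} then gives $\widetilde B=w(B)$, and shows that
$(w(q),w(p))$ solves $\Hsix$ with parameters $w(\alpha_l)$. The latter means that
$w$ commutes with $\partial_t$.

Let $w=s_k$ and $\gamma=\alpha_k/\vp_k$. For $h\in\widehat\fh$ with root
coordinates $v_l$, conjugation by $G_k$ acts by
\[
h\mapsto h+\gamma v_kF_k,\quad
E_k\mapsto E_k-\gamma H_k-\gamma^2F_k,\quad
Y_i\mapsto Y_i+\gamma(\delta_{ki}E_2-\delta_{k2}E_i),
\]
and it fixes the other $E_l$. The coefficient of $F_k$ in $\widetilde M$ is
$\gamma\alpha_k-\gamma^2\vp_k=0$. The Cartan part of $M$ changes by
$-\alpha_kH_k$. Moreover $\vp_2$ changes by $\gamma m_k$ if $k$ is outer, and each
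outer $\vp_i$ changes by $-\gamma m_i$ if $k=2$. By \eqref{eq:s}, this says that
$\widetilde M=s_k(M)$. The coefficient of $F_k$ in $\widetilde B$ is
\[
\gamma v_k-\gamma^2x_k+\partial_t\gamma
=\frac{\gamma}{\vp_k}\,(v_k\vp_k-\alpha_kx_k-\partial_t\vp_k).
\]
It vanishes by the $E_k$-component of \eqref{eq:CC}, so \eqref{eq:goal} holds.

Let $w=r_k$. Conjugation by $\exp(E_2/\vp_a)$ fixes $E_2$ and the $Y_i$, and acts
by $h\mapsto h-v_2E_2/\vp_a$ and $E_i\mapsto E_i-Y_i/\vp_a$ for outer $i$. So each
of the three factors of $\Gamma_k$ normalizes $\fv$. Each also has its logarithmic
$t$-derivative in $\fv$, and hence $\widetilde B\in\fv$. After conjugation of
$\CM$ by $\exp(E_2/\vp_a)R_k$, the root coordinates are $\alpha_{\sigma_k(l)}$ and
the coefficient of $E_2$ is $-p-\alpha_2/\vp_a$. The coefficients of $(E_i,Y_i)$
for $i=1,a,b$ are
\[
(\vp_a,\,0),\qquad \Bigl(1,\,-\frac1{\vp_a}\Bigr),\qquad
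\Bigl(\vp_c,\,\frac{t_c-t_a}{\vp_a}\Bigr),
\]
and the case $i=c$ is obtained by exchanging $b$ and $c$. Finally $D_k$ multiplies
$E_l$ by $\chi_l$ and $Y_i$ by $\chi_i\chi_2$. By \eqref{eq:chi}, the coefficient
of $E_2$ becomes $-r_k(p)$, and the three pairs become
\[
(1,\,0),\qquad \Bigl(\frac{f'(t_a)}{\vp_a},\,1\Bigr),\qquad
\Bigl(\frac{(t_a-t_b)\vp_c}{\vp_a},\,1\Bigr).
\]
By \eqref{eq:r} these are $(r_k(\vp_i),m_i)$. Thus $\widetilde M=r_k(M)$.
\end{proof}

\bigskip
We have derived both $\Hsix$ and the matrix $B$ from the Chevalley--Serre
relations and the fact that a polynomial of degree at most one with two zeros
vanishes. Since $B$ is unique among all elements of $\fv$, and not only among the
normalized ones, the B\"acklund symmetry followed without substituting any
transformation into $B$ or into $\Hsix$.

\end{document}
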